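# A short proof of Sehnem's extension theorem for product systems of Hilbert bimodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sehnem proved that a simplifiable product system of Hilbert bimodules over a quasi-lattice ordered group extends uniquely to a semi-saturated and orthogonal Fell bundle. Her proof rests on her theory of covariance algebras. We give a direct proof from one inductive limit of Hilbert spaces. The argument does not use least upper bounds, and it gives a necessary and sufficient condition for the corresponding extension problem over any submonoid of a group.

## 1. Statements and previous work

### Notation

A product $XY$ or a sum $\sum X_i$ of subspaces always means the closed linear span. An empty sum is $0$. Ideals are closed and two-sided.

In a Hilbert $A$-bimodule we write $x^*y$ for the right inner product and $xy^*$ for the left one, so that $(xy^*)z=x(y^*z)$.

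Let $P$ be a submonoid of a discrete group $G$. A *product system of Hilbert bimodules* is a family $E=(E_p)_{p\in P}$ of Hilbert bimodules over a C\*-algebra $A=E_e$ with an associative multiplication. The multiplication extends the module actions and induces unitary bimodule maps $E_p\otimes_AE_q\to E_{pq}$. We put
$$I_p=E_pE_p^*,$$
which is an ideal of $A$. The letters $p,q,r,s,t,w$ range over $P$.

Let $C=(C_g)_{g\in G}$ be a Fell bundle. Consider linear maps $\psi\colon E_p\to C_p$ such that $\psi|_A$ is a \*-homomorphism. We call $\psi$ a *covariant representation* if, for $x,y\in E_p$ and $u\in E_q$,

- **(R1)** $\psi(x)\psi(u)=\psi(xu)$;
- **(R2)** $\psi(x)^*\psi(y)=\psi(x^*y)$;
- **(R3)** $\psi(x)\psi(y)^*=\psi(xy^*)$.

This includes representations in a C\*-algebra, regarded as a constant Fell bundle.

An *extension* of $E$ is a Fell bundle $B$ over $G$ with linear bijections $j\colon E_p\to B_p$ that satisfy (R1) and (R2), where $j|_A$ is a \*-isomorphism. A *morphism* of Fell bundles is a family of linear maps $B_g\to C_g$ preserving products and involutions. Morphisms are automatically contractive.

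### The theorem

Write $g\le h$ if $g^{-1}h\in P$. The pair $(G,P)$ is *quasi-lattice ordered* if $P\cap P^{-1}=\{e\}$ and any $g,h\in G$ with a common upper bound in $P$ have a least one, $g\vee h$. If they have none, we write $g\vee h=\infty$. In this setting, following [S2]:

- $E$ is *simplifiable* if $I_pI_q\subseteq I_{p\vee q}$ for all $p,q$, where $I_\infty=0$.
- $B$ is *semi-saturated* if $B_pB_q=B_{pq}$ for all $p,q$, and $B_g=B_{g\vee e}B_{g^{-1}\vee e}^*$ whenever $g\vee e<\infty$.
- $B$ is *orthogonal* if $B_g=0$ whenever $g\vee e=\infty$.

**Theorem A** (Sehnem [S2, Theorem 3.12 and Proposition 3.17]). *Let $(G,P)$ be quasi-lattice ordered.*

1. *Every simplifiable product system of Hilbert bimodules $E$ has a semi-saturated and orthogonal extension $B$. It is unique up to a unique isomorphism compatible with $j$.*
2. *The positive fibres of every semi-saturated and orthogonal Fell bundle form a simplifiable product system.*
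3. *In (1), the full cross-sectional algebra $C^*(B)$ is canonically isomorphic to the relative Cuntz–Pimsner algebra $\mathcal O_{\mathcal I,E}$ for the ideals $\mathcal I=(I_p)$.*

We obtain this as a special case of the following result.

**Theorem B.** *Let $P$ be any submonoid of a group $G$. A product system of Hilbert bimodules $E$ has an extension $(B,j)$ with*
$$B_g=\sum_{pq^{-1}=g}B_pB_q^*\qquad(g\in G)\tag{F}$$
*if and only if*
$$I_pI_q\subseteq\sum_{w\in pP\cap qP}I_w\qquad(p,q\in P).\tag{D}$$
*Every such extension is universal: for each Fell bundle $C$ over $G$, the map $\Psi\mapsto\Psi\circ j$ is a bijection from morphisms $B\to C$ to covariant representations of $E$ in $C$. In particular, $(B,j)$ is unique up to a unique isomorphism.*

### Previous proofs

The case $(\mathbb Z,\mathbb N)$ is due to Abadie, Eilers and Exel [AEE]; see [MM, Theorem 5.16] for partial product systems over $\mathbb N$. Imprimitivity bimodules over Ore monoids are treated in [KS] and [AM].

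The only proof of Theorem A in full that I know is Sehnem's. It defines $B$ as the bundle of spectral subspaces of a coaction on $\mathcal O_{\mathcal I,E}$, a quotient of the Nica–Toeplitz algebra. The difficulty is to show that $A$ embeds in this quotient. In [S2, Lemma 3.11] this is imported from [S1, Theorem 3.10 and Proposition 4.8], where it takes four stages:

1. Construct modified Fock modules indexed by the finite subsets of $G$, and a limit seminorm on the fixed-point algebra of the Toeplitz algebra.
2. Show that the kernel of this seminorm generates a graded ideal. The quotient is the covariance algebra.
3. Prove by a descent on finite sets that $A$ embeds in the covariance algebra.
4. Identify the covariance algebra with the relative Cuntz–Pimsner algebra.

### What is new

Lemma 1 below replaces all four stages. Its idea is that, for an irreducible representation of $A$ on $H$, the set $\{q:I_qH\ne0\}$ is directed even when $P$ is not. The inductive limit that turns the unilateral shift into the bilateral shift can then be taken along this set.

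The bundle is a family of spaces of operators on the resulting Hilbert space, and uniqueness follows by taking a graph. Existence and uniqueness thus need no universal C\*-algebra, coaction, graded ideal or Nica covariance. No result of [S1] or [S2] is assumed. I have also not found Theorem B stated for general $P$.

Sections 2–4 prove Theorem B, and Section 5 translates it into Theorem A. Section 6 is a supplement that deduces the equivalence of bicategories of [S2, Theorem 4.10], without its properness hypothesis.

Several ingredients have precedents. Inductive-limit dilations are classical; see Laca [L] for Ore semigroups. Exel [E1] uses the directed support of a pure state to represent Fell bundles over inverse semigroups. Testing covariance by an inclusion of ranges comes from [AM, §2]. The short computations for the necessity of (D) and for automatic Nica covariance, and the module $Y$ in Section 6, follow [S2].

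## 2. Two identities

We use the following standard facts about Hilbert $A$-bimodules $X,Y$ (see [RW, Chapters 2–3] and [BM, §4]). Tensor products are over $A$, and $X^*$ is the conjugate bimodule.

- $(XX^*)X=X=X(X^*X)$.
- The map $x\otimes y^*\mapsto xy^*$ is a unitary $X\otimes X^*\to XX^*$.
- $X\otimes Y$ is a Hilbert bimodule with $(x\otimes u)(y\otimes v)^*=(x(uv^*))y^*$, and $(X\otimes Y)^*\cong Y^*\otimes X^*$.

The left inner product of a Hilbert bimodule is determined by the rest of its structure. Indeed, let $d$ be the difference of the values of two compatible left inner products at $(x,y)$. Then $dz=x(y^*z)-x(y^*z)=0$ for all $z$. So $d$ annihilates every value of both left inner products, and hence $dd^*=0$.

It follows that every extension $j$ satisfies (R3), since $j^{-1}(j(x)j(y)^*)$ is a compatible left inner product on $E_p$. It also follows that multiplication in $E$ preserves left inner products:
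$$(xu)(yv)^*=(x(uv^*))y^*\qquad(x,y\in E_p,\ u,v\in E_r).\tag{1}$$
In particular $I_{pr}\subseteq I_p$. Since ideals of $A$ commute, (1) gives $I_{pr}E_p=E_pI_r(E_p^*E_p)=E_p(E_p^*E_p)I_r$, that is,
$$I_{pr}E_p=E_pI_r.\tag{2}$$

## 3. A faithful covariant representation

**Lemma 1.** *If (D) holds, then $E$ has a covariant representation on a Hilbert space that is injective on $A$.*

*Proof.* Fix a nonzero irreducible representation of $A$ on $H$. It suffices to construct a covariant representation whose restriction to $A$ contains this one, since we can then take a direct sum.

**Step 1: a directed set.** By irreducibility, each $I_qH$ is $0$ or $H$. Let
$$\Omega=\{q\in P:I_qH=H\}.$$
Then $e\in\Omega$. If $p,q\in\Omega$, then $I_pI_qH=H$, so by (D) some $w\in pP\cap qP$ lies in $\Omega$. Thus $\Omega$ is directed by the preorder $\le$.

**Step 2: cancellation.** Consider the Hilbert spaces
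$$H_{s,q}=E_s\otimes E_q^*\otimes H.$$
For each $r$ there is an isometry
$$c_r\colon H_{sr,qr}\cong E_s\otimes E_r\otimes E_r^*\otimes E_q^*\otimes H\cong E_sI_r\otimes E_q^*\otimes H\subseteq H_{s,q},$$
given for $u,v\in E_r$ by
$$c_r\big(xu\otimes(yv)^*\otimes h\big)=x(uv^*)\otimes y^*\otimes h.$$
We have $c_e=\mathrm{id}$, and $c_rc_t=c_{rt}$ by (1). By (2), $E_sI_r=I_{sr}E_s$ and $I_rE_q^*=E_q^*I_{qr}$. Moving $I_r$ to the left or to the right therefore gives
$$\operatorname{ran}c_r=I_{sr}H_{s,q}=E_s\otimes E_q^*\otimes I_{qr}H=\begin{cases}H_{s,q}&\text{if }qr\in\Omega,\\0&\text{otherwise.}\end{cases}\tag{3}$$

**Step 3: the limit.** For $q\in\Omega$ let $W_q=\bigoplus_{s\in P}H_{s,q}$. If $q,qr\in\Omega$, the unitaries $c_r^{-1}\colon H_{s,q}\to H_{sr,qr}$ combine to an isometry $W_q\to W_{qr}$, because $s\mapsto sr$ is injective. These isometries form an inductive system. Let
$$W=\varinjlim_{q\in\Omega}W_q$$
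be its Hilbert space limit.

For $x\in E_p$, left multiplication on the first tensor factor maps $H_{s,q}$ to $H_{ps,q}$. This defines the usual creation operator $\psi(x)$ on $W_q$, of norm at most $\|x\|$. These operators restrict to a \*-representation of $A$, satisfy (R1), and satisfy
$$\langle\psi(x)\xi,\psi(y)\eta\rangle=\langle\xi,\psi(x^*y)\eta\rangle\qquad(x,y\in E_p).$$
By the formula for $c_r$, they commute with the connecting maps. So they define operators on $W$ with the same properties, and (R1) and (R2) hold on $W$. The subspace $H_{e,e}\cong H$ carries the given representation of $A$.

**Step 4: covariance.** Let $p,s\in P$ and $q\in\Omega$. By (D),
$$I_pH_{s,q}=I_pI_sH_{s,q}\subseteq\sum_{r,t:\ sr=pt}I_{sr}H_{s,q}.$$
By (3), a nonzero summand has $qr\in\Omega$, and inside $W$ it equals
$$H_{s,q}=H_{sr,qr}=H_{pt,qr}=\psi(E_p)H_{t,qr}.$$
The spaces $H_{s,q}$ span $W$, so
$$\psi(I_p)W\subseteq\psi(E_p)W.\tag{4}$$
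For $x,y\in E_p$ put $T=\psi(xy^*)-\psi(x)\psi(y)^*$. By (R1), (R2) and the identity $(xy^*)z=x(y^*z)$, the operator $T$ vanishes on $\psi(E_p)W$. By (4), the range of $T^*$ lies in $\psi(E_p)W$. Hence $TT^*=0$, which proves (R3). ∎

## 4. Proof of Theorem B

**Lemma 2.** *Assume (D), and let $\psi$ be a covariant representation of $E$ in a Fell bundle $C$. Put $S_p=\overline{\psi(E_p)}$. Then the spaces*
$$B^\psi_g=\sum_{pq^{-1}=g}S_pS_q^*\subseteq C_g$$
*form a Fell bundle, and $B_p^\psi=S_p$ for $p\in P$.*

*Proof.* The three relations give $S_pS_q=S_{pq}$, $S_p^*S_p\subseteq S_e$ and $S_pS_p^*=\psi(I_p)$. Hence
$$B_p^\psi=\sum_qS_{pq}S_q^*=\sum_qS_p\psi(I_q)=S_p.$$
By (D),
$$S_q^*S_s=S_q^*\psi(I_qI_s)S_s\subseteq\sum_{r,t:\ qr=st}S_q^*S_{qr}S_{st}^*S_s\subseteq\sum_{r,t:\ qr=st}S_rS_t^*.$$
So $(S_pS_q^*)(S_sS_w^*)$ lies in the sum of the spaces $S_{pr}S_{wt}^*$ with $qr=st$. For these indices, $(pr)(wt)^{-1}=(pq^{-1})(sw^{-1})$. Thus $B_g^\psi B_h^\psi\subseteq B_{gh}^\psi$. Clearly $(B_g^\psi)^*=B_{g^{-1}}^\psi$. The remaining Fell bundle axioms are inherited from $C$. ∎

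A Fell bundle is the disjoint union of its fibres. So when $C$ is a constant bundle, we need not check that the spaces $B_g^\psi$ are linearly independent.

**Existence.** Assume (D) and take $\psi$ from Lemma 1. It is isometric on each $E_p$, since $\|\psi(x)\|^2=\|\psi(x^*x)\|=\|x\|^2$. By Lemma 2, $(B^\psi,\psi)$ is an extension satisfying (F).

**Necessity of (D).** Let $(B,j)$ be an extension satisfying (F). By Section 2, $j$ is covariant, so
$$j(I_pI_q)=B_pB_p^*B_qB_q^*\subseteq B_pB_{p^{-1}q}B_q^*=\sum_{r,t:\ pr=qt}B_{pr}B_{qt}^*=\sum_{w\in pP\cap qP}j(I_w).$$

**Universality.** Let $(B,j)$ be any extension satisfying (F), so that (D) holds. If $\Psi\colon B\to C$ is a morphism, then $\Psi\circ j$ is covariant, and it determines $\Psi$ by (F).

Conversely, let $\psi$ be a covariant representation in $C$. Apply Lemma 2 to the representation $(j,\psi)$ in the Fell bundle $(B_g\oplus C_g)_{g\in G}$. This gives a subbundle $\Gamma$ whose unit fibre is the graph of the \*-homomorphism $\psi\circ j^{-1}\colon B_e\to C_e$.

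If $(b,c)\in\Gamma_g$, then $(b^*b,c^*c)\in\Gamma_e$, and so $\|c\|\le\|b\|$. The projection $\Gamma_g\to B_g$ is therefore isometric. By (F) it has dense range, so it is bijective. Thus $\Gamma$ is the graph of a morphism $\Psi\colon B\to C$ with $\Psi\circ j=\psi$. ∎

## 5. Proof of Theorem A

Let $(G,P)$ be quasi-lattice ordered. It remains to match the definitions.

The set $pP\cap qP$ is $(p\vee q)P$ or empty, and $I_{wr}\subseteq I_w$. So (D) says exactly that $E$ is simplifiable.

If $g\vee e=\infty$, then $P\cap gP$ is empty, and so is the sum in (F). Otherwise $P\cap gP=mP$ with $m=g\vee e$. Put $n=g^{-1}m$. Then $P\cap g^{-1}P=nP$, so $n=g^{-1}\vee e$. The pairs $(p,q)$ with $pq^{-1}=g$ are exactly the pairs $(mr,nr)$. In a bundle with $B_pB_q=B_{pq}$ for all $p,q$, the sum in (F) is therefore
$$\sum_rB_m(B_rB_r^*)B_n^*=B_mB_n^*.$$
For such a bundle, (F) thus says exactly that $B$ is semi-saturated and orthogonal. Parts (1) and (2) now follow from Theorem B.

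For (3), let $\varphi_p$ be the left action on $E_p$. For $\psi$ satisfying (R1) and (R2), define $\psi^{(p)}$ on $\mathcal K(E_p)$ by $\psi^{(p)}(|x\rangle\langle y|)=\psi(x)\psi(y)^*$. By definition, $\mathcal O_{\mathcal I,E}$ is universal for (R1), (R2) and the following two conditions:

- *Cuntz–Pimsner covariance:* $\psi^{(p)}(\varphi_p(a))=\psi(a)$ for $a\in I_p$.
- *Nica covariance:* for $K\in\mathcal K(E_p)$ and $L\in\mathcal K(E_q)$, the product $\psi^{(p)}(K)\psi^{(q)}(L)$ equals $\psi^{(p\vee q)}((K\otimes1)(L\otimes1))$, or $0$ if $p\vee q=\infty$.

Since $\varphi_p(xy^*)=|x\rangle\langle y|$, the first condition is (R3), and $\mathcal K(E_p)=\varphi_p(I_p)$. The second condition follows from the first. Indeed, write $K=\varphi_p(a)$ and $L=\varphi_q(b)$ with $a\in I_p$ and $b\in I_q$. Then $ab\in I_{p\vee q}$, and both sides equal $\psi(ab)$.

So $\mathcal O_{\mathcal I,E}$ is universal for covariant representations of $E$. The algebra $C^*(B)$ is universal for representations of $B$ [E2, Chapter 16]. By Theorem B these are the same universal property. ∎

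## 6. Supplement: the equivalence of bicategories

Let $B,C$ be semi-saturated and orthogonal Fell bundles. Put $I_p=B_pB_p^*$ and $J_p=C_pC_p^*$. Let $X$ be a correspondence from $B_e$ to $C_e$, that is, a Hilbert $C_e$-module with a nondegenerate left action of $B_e$ by adjointable operators.

Consider inner-product-preserving bimodule maps
$$U_g\colon B_g\otimes_{B_e}X\to X\otimes_{C_e}C_g,$$
indexed by $P$ or by $G$. Call such a family *coherent* if $U_e$ is the canonical map, $U_p$ is unitary for $p\in P$, and
$$U_{gh}(\mu\otimes1)=(1\otimes\mu)(U_g\otimes1)(1\otimes U_h),$$
where $\mu$ denotes multiplication.

In [S2], an arrow between the Fell bundles is a correspondence $X$ with a coherent family over $G$. An arrow between their product systems is a correspondence $X$ with a coherent family over $P$ such that $I_pX\subseteq XJ_p$ for all $p$. In both bicategories, composition is the tensor product, and 2-arrows are unitary bimodule maps intertwining the families. Sehnem's equivalence concerns *proper* $X$, on which $B_e$ acts by compact operators.

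**Corollary C.** *Restriction from $G$ to $P$ is bijective on the arrows from $B$ to $C$ and on the 2-arrows between them. It is an equivalence of bicategories, both for proper and for arbitrary correspondences.*

*Proof.* Let $Y=X\otimes_{C_e}C^*(C)$. The fibres of $C$ embed in $C^*(C)$ [E2, Chapter 17], so we may identify $X\otimes C_g$ with the subspace $XC_g$ of $Y$. A coherent family $U$ defines bounded module maps on $Y$ by
$$\psi_U(b)(\xi\otimes d)=U_g(b\otimes\xi)\,d\qquad(b\in B_g).$$
The assignment $\psi_U$ is multiplicative, extends the left action of $B_e$, and determines $U$. The map $B_g\otimes Y\to Y$, $b\otimes\eta\mapsto\psi_U(b)\eta$, preserves inner products.

*Extending an arrow.* Let $(X,V)$ be an arrow over $P$, and put $\psi=\psi_V$. Since $V_p$ is onto,
$$I_pX\subseteq XC_pC_p^*=\psi(B_p)XC_p^*.\tag{5}$$
Hence $I_pY$ lies in $Z_p:=\psi(B_p)Y\cong B_p\otimes Y$.

For $b\in B_p$, the creation operator $\psi(b)\colon Y\to Z_p$ is adjointable. For $a\in I_p$, the map $\psi(a)\colon Z_p\to Y$ is adjointable because $a^*Y\subseteq Z_p$. Since $I_pB_p=B_p$, every $\psi(b)$ is adjointable on $Y$. Thus (R1) and (R2) hold, and the argument following (4) gives (R3).

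By Theorem B, $\psi$ extends to a representation $\Psi$ of $B$ on $Y$. By (5),
$$\Psi(B_q^*)X=\Psi(B_q^*)I_qX\subseteq(B_q^*B_q)XC_q^*\subseteq XC_q^*.$$
With (F) this gives $\Psi(B_g)X\subseteq XC_g$. So $U_g(b\otimes\xi)=\Psi(b)\xi$ defines a coherent family over $G$ extending $V$.

*Restricting an arrow.* Let $U$ be coherent over $G$. Then
$$I_pX=\psi_U(B_p)\psi_U(B_p^*)X\subseteq XC_pC_p^*=XJ_p,$$
so its restriction $V$ is an arrow. Construct $\Psi$ from $V$ as above. The maps $\Psi$ and $\psi_U$ agree on positive fibres, including $B_e$. So for $x,y,z\in B_p$,
$$\psi_U(x^*yz^*)=\Psi(x^*)\Psi(y)\psi_U(z^*)=\Psi(x^*)\psi_U(yz^*)=\Psi(x^*yz^*).$$
They therefore agree on $B_p^*$, and by (F) they agree everywhere. Thus $V$ determines $U$.

*2-arrows.* A unitary bimodule map $\theta\colon X\to X'$ is a 2-arrow over $P$ exactly when $\theta\otimes1$ intertwines $\psi$ and $\psi'$. It is a 2-arrow over $G$ exactly when $\theta\otimes1$ intertwines $\Psi$ and $\Psi'$. These conditions are equivalent by (F).

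Finally, restriction preserves composition, units and the associativity and unit constraints. It leaves $X$ unchanged, so it respects properness. It is essentially surjective on objects by Theorem A. Hence it is an equivalence, with inverse sending a product system to its extension. ∎
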